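# Almost free torus actions and cobordism of aspherical manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conner and Floyd proved in 1965 that an unoriented cobordism class contains the mapping torus of an involution exactly when its Euler characteristic is even. This decides which classes contain a manifold with a fixed point free circle action. We solve the same problem for tori of every rank. An $n$-dimensional class contains a manifold on which $T^r$ acts with finite isotropy groups if and only if its Stiefel–Whitney numbers $s_\lambda$ vanish for all partitions $\lambda$ with more than $n-2r$ odd parts. The manifold can then be chosen connected and aspherical. In particular, an aspherical $n$-manifold with an effective action of a torus of rank greater than $n/2$ bounds. As an application we find all unoriented cobordism classes of aspherical manifolds whose fundamental group has nontrivial centre. Nonbounding examples of such manifolds were recently given by Bustamante. We also find all oriented cobordism classes of aspherical manifolds with circle action.

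## 1. Introduction

Let $M^n$ be a closed manifold with an action of the torus $T=T^r$. The action is *almost free* if all its isotropy groups are finite. Throughout, manifolds and actions are smooth and cohomology has coefficients in $\mathbb F_2$.

A basic problem in transformation groups is to find how much symmetry occurs in a given cobordism class. Let $\mathcal A_r$ be the set of classes in the unoriented cobordism ring $\mathfrak N_*$ which contain a manifold with an almost free action of $T^r$. We obtain a filtration by ideals
$$\mathfrak N_*=\mathcal A_0\supset\mathcal A_1\supset\mathcal A_2\supset\cdots, \tag{1.1}$$
and the problem is to compute it.

The simplest examples are iterated mapping tori. Let $E\cong(\mathbb Z/2)^r$ be the subgroup of elements of order at most two in $T$. For a closed $E$-manifold $N$ put
$$M_r(N)=(T\times N)/E. \tag{1.2}$$
This is a flat bundle over $T/E$, and $T$ acts on it almost freely. Denote by $\mathcal F_r\subset\mathcal A_r$ the set of classes of the manifolds (1.2).

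Conner and Floyd [7] showed that $\mathcal F_1$ consists of the classes with even Euler characteristic, so that $\mathcal F_1=\mathcal A_1$. Brown [4] and Stong [18] studied classes which fibre over spheres and other bases. For general $r$, an almost free action provides $r$ independent vector fields. Hence the Stiefel–Whitney numbers divisible by some $w_i$ with $i>n-r$ vanish on $\mathcal A_r$. This condition is not sufficient (Remark 3.6), and we know of no earlier description of $\mathcal A_r$ for $r\ge3$.

The problem is closely connected with aspherical manifolds. By Conner and Raymond [8], an effective action of $T^r$ on a closed connected aspherical manifold is almost free, and it embeds $\mathbb Z^r$ in the centre of the fundamental group. Gottlieb [11] proved that a nontrivial centre forces the Euler characteristic to vanish. Farrell [10] proved the same for the signature when the group is residually finite. Recently Bustamante [6] constructed closed oriented aspherical manifolds with nontrivial centre and a nonzero Stiefel–Whitney number, using an involution on an aspherical manifold. This raises the question of which classes occur.

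For a partition $\lambda$ of $n$, let $s_\lambda[M]$ be the Stiefel–Whitney number given by the monomial symmetric function of type $\lambda$ in the formal roots of the tangent bundle. We consider the following condition on $x\in\mathfrak N_n$:
$$s_\lambda[x]=0\quad\text{whenever $\lambda$ has more than $n-2r$ odd parts.} \tag{1.3}$$
For $r=1$ it says that $w_n[x]=0$.

Section 2 contains two geometric tools. The first produces a nowhere vanishing section of a bundle over an almost free $T$-manifold, using the connectivity of matroid complexes. The second is a smooth equivariant form of hyperbolization.

In Section 3 we compute the filtration (1.1). It is proved in Theorem 3.4 that
$$x\in\mathcal A_r\iff x\in\mathcal F_r\iff x\text{ satisfies (1.3)}. \tag{1.4}$$
We also give polynomial generators of $\mathfrak N_*$ for which every $\mathcal A_r$ is spanned by monomials. The use of generators with independent leading forms follows Boardman's work on involutions [2].

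In Section 4 we turn to aspherical manifolds. Theorem 4.1 shows that (1.3) also characterizes the classes of connected aspherical manifolds with an effective action of $T^r$. It follows that the Euler characteristic is the only unoriented obstruction to a nontrivial centre (Corollary 4.2). Theorem 4.4 treats circle actions in oriented cobordism. We do not settle the oriented problem for $r\geq 2$. Nor do we decide whether, for $r\ge3$, a central subgroup $\mathbb Z^r$ implies (1.3) in the absence of an action.

## 2. Preliminaries and auxiliary results

We first fix notation for characteristic numbers. Put $\varphi(z)=1+a_1z+a_2z^2+\cdots$. For a closed manifold $M$ with formal tangent roots $z_i$ let
$$\langle M\rangle=\Big(\prod_i\varphi(z_i)\Big)[M]=\sum_\lambda s_\lambda[M]\,a_\lambda\in\mathbb F_2[a_1,a_2,\dots], \tag{2.1}$$
where $a_\lambda=a_{\lambda_1}a_{\lambda_2}\cdots$. By Thom [19], this defines an injective ring homomorphism on $\mathfrak N_*$. Moreover, classes $y_n\in\mathfrak N_n$, $n\ne2^i-1$, are polynomial generators if and only if $s_n[y_n]\neq0$ for all such $n$.

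Give $a_i$ the *weight* $\lfloor i/2\rfloor$. If $\lambda$ is a partition of $n$ with $o$ odd parts, then $a_\lambda$ has weight $(n-o)/2$. For $x\ne0$ let $\nu(x)$ be the least weight of a monomial of $\langle x\rangle$, and let $\operatorname{in}(x)$ be the sum of the monomials of this weight. Put $\nu(0)=\infty$. Then (1.3) is equivalent to $\nu(x)\ge r$, and
$$\nu(xx')=\nu(x)+\nu(x'),\qquad \operatorname{in}(xx')=\operatorname{in}(x)\operatorname{in}(x'). \tag{2.2}$$

The construction (1.2) satisfies
$$M_r(N)\times M_{r'}(N')=M_{r+r'}(N\times N'),\qquad M_{r+r'}(N)=M_r(M_{r'}(N)). \tag{2.3}$$
Hence $\mathcal F_r$ is an ideal, $\mathcal F_r\mathcal F_{r'}\subset\mathcal F_{r+r'}$, and $\mathcal F_{r+1}\subset\mathcal F_r$. Every automorphism of $E$ extends to $T$, so $M_r(N)$ does not depend on the choice of a basis of $E$.

We write $e(\xi)$ for the top Stiefel–Whitney class of a bundle $\xi$. The next formula is a standard evaluation of the transfer (compare [5]).

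**Lemma 2.1.** *Let $\xi_0$ be a Euclidean bundle of rank $m$ over $M$, and let $\lambda$ have at most $m$ parts. Add zeros to $\lambda$ to obtain $m$ parts. Let $d_1,\dots,d_l$ be the distinct parts and $m_1,\dots,m_l$ their multiplicities. Let $p:Z\to M$ be the bundle of orthogonal decompositions $\xi_0=S_1\oplus\dots\oplus S_l$ with $\operatorname{rank}S_i=m_i$, and let $\tau$ be its vertical tangent bundle. Then*
$$p_*\Big(e(\tau)\prod_i e(S_i)^{d_i}\Big)=s_\lambda(\xi_0). \tag{2.4}$$

*Proof.* It is enough to check the universal case after restriction to $B(\mathbb Z/2)^m$. The fixed points of $(\mathbb Z/2)^m$ on the fibre are the coordinate decompositions. In the localization formula the factor $e(\tau)$ cancels the denominators, and the fixed points contribute the distinct monomials of $s_\lambda$. $\square$

Let $v_1,\dots,v_L$ span a vector space of dimension $b\geq1$. The subsets of $\{1,\dots,L\}$ which index linearly independent vectors form a simplicial complex, the *independence complex*. It is pure of dimension $b-1$ and shellable, hence $(b-2)$-connected [1]. Here $(-1)$-connected means nonempty.

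For a complex $K$ on $\{1,\dots,L\}$, let $cK\subset\mathbb R^L$ be the set of nonnegative vectors whose support is empty or is a simplex of $K$. The following lemma is the usual preparation for a finite-dimensional selection argument (compare [15]).

**Lemma 2.2.** *Let $X$ be a compact polyhedron. Suppose that each $x\in X$ has a complex $K_x$ and an open neighbourhood $O_x$ such that $K_x\subset K_y$ for all $y\in O_x$. Then in every sufficiently fine triangulation of $X$ we can assign to each closed simplex $\sigma$ one of these complexes, $K_\sigma$, so that*

(i) *$K_\sigma\subset K_y$ for all $y\in\sigma$;*

(ii) *$K_{\sigma'}\subset K_\sigma$ for every face $\sigma'$ of $\sigma$.*

*Proof.* Fix a metric, and put $d=\dim X$ and $\delta_{-1}=1$. By Lebesgue's lemma we can choose $\delta_{-1}>\delta_0>\dots>\delta_d>0$ so that every ball of radius $2\delta_p$ lies in $O_x\cap B(x,\delta_{p-1})$ for some $x$. Take a triangulation of mesh less than $\delta_d$.

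For a $p$-simplex $\sigma$ choose $y_\sigma\in\sigma$, and then $x_\sigma$ with
$$B(y_\sigma,2\delta_p)\subset O_{x_\sigma}\cap B(x_\sigma,\delta_{p-1}).$$
Put $K_\sigma=K_{x_\sigma}$. Property (i) holds because $\sigma\subset O_{x_\sigma}$. If $\sigma'$ is a face of dimension $p'<p$, then
$$\operatorname{dist}(x_\sigma,y_{\sigma'})<\delta_{p-1}+\delta_d\le2\delta_{p'}.$$
Hence $x_\sigma\in O_{x_{\sigma'}}$, which gives (ii). $\square$

**Proposition 2.3.** *Let $T=T^r$ act almost freely on a closed manifold $Z$. Suppose that there is an isomorphism of $T$-bundles*
$$TZ\cong\mathbb R^r\oplus\xi\oplus S, \tag{2.5}$$
*with trivial action on $\mathbb R^r$. Let $W$ be a complex $T$-bundle whose complex rank $b$ is greater than the real rank $j$ of $S$. Then $\xi\oplus W$ has a nowhere vanishing continuous section.*

The section is not claimed to be invariant.

*Proof.* The bundle $W$ is an equivariant quotient of $Z\times V$ for a complex representation $V$ [16, Proposition 2.4]. A basis of weight vectors of $V$ gives sections $f_1,\dots,f_L$ of $W$ which span every fibre. For each $t\in T$ and $z\in Z$, the vector $f_i(tz)$ is a nonzero multiple of $t\cdot f_i(z)$.

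Therefore the independence complex of $f_1(z),\dots,f_L(z)$ depends only on the image $x$ of $z$ in $X=Z/T$. Call it $K_x$. Linear independence is an open condition, so these complexes satisfy the hypothesis of Lemma 2.2.

By the equivariant triangulation theorem [13], $X$ has a triangulation with the following property. Over each closed simplex $\sigma$ there is a continuous section $c:\sigma\to Z$ of the orbit map, and the isotropy group $H$ of $c(y)$ is constant for $y$ in the interior of $\sigma$. This property survives subdivision, so we may assume that Lemma 2.2 applies.

Let $p=\dim\sigma$. The group $H$ fixes $c(\sigma)$. Let $k$ be the rank of the fixed subbundle $\xi^H$ along $c(\sigma)$. The open cell $T/H\times\operatorname{int}\sigma$ has dimension $r+p$. It embeds in a component of $Z^H$, whose dimension is at most $r+k+j$ by (2.5). Hence
$$p\le k+j\le k+b-1. \tag{2.6}$$

We construct an invariant section $g$ of $\xi$ and an invariant function $h:Z\to\mathbb R^L$ with two properties. The pair $(g,h)$ vanishes nowhere, and over each closed simplex $\sigma$ the function $h$ takes values in $cK_\sigma$.

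We use induction over the skeleta of $X$. Suppose that $(g,h)$ is defined over $\partial\sigma$. Invariance implies that $g(c(y))\in\xi^H$. Trivialize the bundle $c^*\xi^H$ over $\sigma$. By Lemma 2.2(ii), the pair gives a map
$$\partial\sigma\longrightarrow(\mathbb R^k\times cK_\sigma)\setminus\{0\}\simeq S^{k-1}*K_\sigma .$$
The target is $(k+b-2)$-connected, so by (2.6) the map extends over $\sigma$. Since the values of $g$ are fixed by $H$, the extension determines an invariant pair over the whole preimage of $\sigma$. This completes the induction.

By Lemma 2.2(i), the support of $h(z)$ indexes linearly independent vectors $f_i(z)$. Thus $\sum_i h_i(z)f_i(z)\neq0$ whenever $h(z)\ne0$, and $\big(g,\sum_i h_if_i\big)$ is the required section. $\square$

We now recall Gromov's hyperbolized simplex, in the form given by Davis and Januszkiewicz [9, §§1 and 4]. For every $m$ there is a compact, connected, orientable, stably parallelizable smooth $m$-manifold with corners $X$, together with a smooth map $f:X\to\Delta^m$. The map $f$ preserves faces, is transverse to them, and has degree one. For every finite simplicial complex $K$ with a nondegenerate simplicial map to $\Delta^m$, all components of the fibre product $K\times_{\Delta^m}X$ are aspherical.

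We need to smooth this fibre product equivariantly.

**Proposition 2.4.** *Let a finite group $G$ act on a closed manifold $N^m$, $m\ge1$. Then there are a closed $G$-manifold $N'$ and a smooth $G$-map $h:N'\to N$ with the following properties.*

(i) *The components of $N'$ are aspherical.*

(ii) *The map $h$ is bijective on components and has odd degree over each of them.*

(iii) *The $G$-bundles $TN'$ and $h^*TN$ become isomorphic after adding a trivial bundle with trivial action.*

*Proof.* Choose a smooth equivariant triangulation of $N$ [12] and subdivide it barycentrically. Sending the barycentre of each $i$-simplex to the $i$-th vertex defines an invariant Lipschitz map $\psi_0:N\to\Delta^m\subset\mathbb R^m$. Its restriction to each closed simplex is a diffeomorphism onto a face.

Enlarge $X$ by an outer collar to a stably parallelizable manifold $X^+$ without boundary, and extend $f$ to a smooth map $X^+\to\mathbb R^m$. For a thin collar we have $f^{-1}(\Delta^m)=X$, and a small closed neighbourhood of $\Delta^m$ has compact preimage. The fibre product $N_0=N\times_{\Delta^m}X$ is the zero set of
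$$\Psi_0:N\times X^+\to\mathbb R^m,\qquad \Psi_0(x,y)=\psi_0(x)-f(y).$$
Its components are aspherical. They correspond to the components of $N$, because $X$ is connected and all its faces are nonempty.

Let $(x,y)\in N_0$, and let $\sigma$ be the open simplex containing $x$. By the transversality of $f$, the restriction of $\Psi_0$ to $\sigma\times X^+$ is a submersion at $(x,y)$. Choose smooth coordinates near this point and an $m$-dimensional coordinate plane $P$, tangent to $\sigma\times X^+$, on which the differential is an isomorphism $D$.

The differentials of $\Psi_0$ on all the adjacent closed simplices agree on $P$ at $(x,y)$. Hence, on a small neighbourhood, the derivative of $\Psi_0$ along $P$ is within $\frac14\|D^{-1}\|^{-1}$ of $D$ almost everywhere. Finitely many smaller neighbourhoods of this kind cover $N_0$.

Mollify $\psi_0$ in finitely many charts, patch by a partition of unity, and average over $G$. This gives a smooth invariant map $\psi_1$. Put
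$$\Psi_t(x,y)=(1-t)\psi_0(x)+t\psi_1(x)-f(y),\qquad 0\le t\le 1 .$$
As the mollification radius tends to zero, $\psi_1$ tends uniformly to $\psi_0$. Its derivative along any fixed smooth vector field is, up to an error tending to zero, an average of nearby derivatives of $\psi_0$ along that field. So for a small radius all zeros of $\Psi_t$ lie in the chosen neighbourhoods, and there the derivative of $\Psi_t$ along $P$ is within $\frac12\|D^{-1}\|^{-1}$ of $D$.

By the implicit function theorem for Lipschitz maps, the set $\{(x,y,t):\Psi_t(x,y)=0\}$ is locally a graph over $t$ and the coordinates complementary to $P$. Its projection to $[0,1]$ is therefore a proper topological submersion, hence a bundle [17, §6].

It follows that $N'=\Psi_1^{-1}(0)$ is homeomorphic to $N_0$. It is a smooth $G$-manifold, since $0$ is a regular value of the invariant map $\Psi_1$. Let $h$ be its projection to $N$. This proves (i) and the statement about components.

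Near the centre of a top simplex, $\psi_1$ is a local diffeomorphism into the interior of $\Delta^m$, and $h^{-1}(x)\cong f^{-1}(\psi_1(x))$. So $h$ has odd degree. Finally, we have an isomorphism of $G$-bundles
$$TN'\oplus\mathbb R^m\cong (TN\oplus TX^+)|_{N'}.$$
Since $G$ acts trivially on the stably parallelizable manifold $X^+$, this gives (iii). $\square$

## 3. Cobordism of manifolds with an almost free action

In this section we first show that (1.3) is necessary. Then we construct enough flat bundles to show that it is sufficient.

**Theorem 3.1.** *If $T^r$ acts almost freely on a closed manifold $M^n$, then $s_\lambda[M]=0$ for every partition $\lambda$ of $n$ with more than $n-2r$ odd parts.*

*Proof.* An invariant metric gives an equivariant splitting $TM=\mathbb R^r\oplus\xi_0$, where $\mathbb R^r$ is tangent to the orbits and $\xi_0$ has rank $m=n-r$. If $\lambda$ has more than $m$ parts, then $s_\lambda(\xi_0)=0$. Otherwise form the bundle $p:Z\to M$ of Lemma 2.1. The torus acts almost freely on $Z$, and $\tau$ and the $S_i$ are $T$-bundles. Put
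$$\xi=\tau\oplus\bigoplus_{d_i\text{ odd}}S_i,\qquad S=\bigoplus_{d_i\text{ even}}S_i,\qquad W=\bigoplus_i(S_i\otimes\mathbb C)^{\oplus\lfloor d_i/2\rfloor}.$$
Then (2.5) holds. Since $e(S_i\otimes\mathbb C)=e(S_i)^2$, formula (2.4) gives
$$s_\lambda[M]=e(\xi\oplus W)[Z]. \tag{3.1}$$

Let $o$ be the number of odd parts of $\lambda$. The real rank of $S$ is $j=n-r-o$, and the complex rank of $W$ is $b=(n-o)/2$. Hence
$$b-j=\tfrac12\big(o-(n-2r)\big)>0 .$$
By Proposition 2.3, the right side of (3.1) is zero. $\square$

Let $\chi_1,\dots,\chi_r$ be the standard real one-dimensional representations of $E$. Take integers $a,b,p,q\ge0$ with $a+b=r$ and $b+q\ge1$. Let $\gamma$ be the tautological line bundle over the projective space
$$N_1=P(\mathbb R^{p+1}\oplus\chi_1\oplus\dots\oplus\chi_a).$$
Over $N_1$ form the projective bundle
$$N=P(\gamma\oplus\mathbb R^q\oplus\chi_{a+1}\oplus\dots\oplus\chi_r),$$
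and put
$$Y(a,p;b,q)=M_r(N). \tag{3.2}$$
This manifold has dimension $n=2r+p+q$. We also write
$$A=1+a_2z^2+a_4z^4+\cdots,\qquad B=a_1+a_3z^2+a_5z^4+\cdots,$$
so that $\varphi=A+zB$. The coefficient of $z^k$ in a series is denoted by $[z^k]$.

**Lemma 3.2.** *We have*
$$s_n[Y(a,p;b,q)]\equiv\binom{n-1}{p+2a}+q+b(n+1)\pmod 2, \tag{3.3}$$
$$\langle Y(0,0;r,0)\rangle=[z^{2r}]A^{r+1}, \tag{3.4}$$
$$\langle Y(0,0;r,2)\rangle=[z^{2r}]B^2A^{r+1}+[z^{2r+2}]A^{r+3}. \tag{3.5}$$

*Proof.* The manifold (3.2) is a tower of two projective bundles over $T/E$. The line bundles associated with the $\chi_i$ have classes $x_i\in H^1(T/E)$. They satisfy $x_i^2=0$, and $x_1\cdots x_r$ is the top class. Let $u$ and $v$ be the classes of the two tautological line bundles. The stable tangent roots are
$$u\ \ (p+1\text{ times}),\quad u+x_i\ \ (i\le a),\quad v+u,\quad v\ \ (q\text{ times}),\quad v+x_j\ \ (j>a). \tag{3.6}$$

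We use the Gysin formula for projective bundles. To evaluate a polynomial on the fundamental class, divide it by the product of the roots (3.6) and take the coefficient of $x_1\cdots x_ru^{-1}v^{-1}$. The expansions are
$$(u+x_i)^{-1}=u^{-1}+x_iu^{-2},\quad (v+x_j)^{-1}=v^{-1}+x_jv^{-2},\quad (v+u)^{-1}=\sum_{k\ge0}u^kv^{-k-1}.$$
With $\alpha=p+2a$ and $\beta=q+2b$, the value of a polynomial $F(u,v)$ is thus the coefficient of $u^{-1}v^{-1}$ in
$$F\,u^{-\alpha-1}v^{-\beta}(v+u)^{-1}.$$

Hence $(v+u)^n$ has value $\binom{n-1}{\alpha}$, and $v^n$ has value $1$. In the same way $x_jv^{n-1}$ has value $1$ for $j>a$. So $(v+x_j)^n=v^n+nx_jv^{n-1}$ has value $n+1$. The $n$-th powers of $u$ and $u+x_i$ vanish, since they come from $M_r(N_1)$, which has dimension less than $n$. Adding these values gives (3.3).

Now let $a=p=0$, so that $u=0$. Put $U(z)=\varphi(z)/z=z^{-1}A+B$. Then $U(v+x_j)=U(v)+x_jU'(v)$, and the same rule gives
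$$\langle Y(0,0;r,q)\rangle=[z^{-1}]\,U^{q+1}(U')^r .$$
In characteristic two we have $U'=z^{-2}A$ and $U^2=z^{-2}A^2+B^2$. Both series are even, and the odd part of $U$ is $z^{-1}A$. This gives (3.4) and (3.5). $\square$

For $n\ge2$, $n\ne2^i-1$, put
$$r_n=\begin{cases} n/2-1 & \text{if } n+2 \text{ is a power of }2,\\ \lfloor n/2\rfloor&\text{otherwise.}\end{cases} \tag{3.7}$$
Thus $r_2=0$, $r_4=r_5=r_6=2$ and $r_8=r_9=4$.

**Proposition 3.3.** *There are polynomial generators $y_n\in\mathcal F_{r_n}$ of $\mathfrak N_*$ such that $\nu(y_n)=r_n$ and the polynomials $\operatorname{in}(y_n)$ are algebraically independent.*

*Proof.* We use two consequences of Lucas' theorem. If $k+1$ is not a power of $2$, then some $\binom kc$ with $0<c<k$ is even. Also
$$\binom{2k}{2c}\equiv\binom{2k+1}{2c}\equiv\binom kc \pmod 2 .$$
Define $y_n$ in four cases.

(a) Let $n=2r+1$, where $r+1$ is not a power of $2$. Choose $0<a<r$ with $\binom ra$ even, and put $y_n=[Y(a,0;r-a,1)]$.

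(b) Let $n=2r$ with $r$ even. Put $y_n=[Y(0,0;r,0)]$.

(c) Let $n=2r$, where $r$ is odd and $r+1$ is not a power of $2$. Choose an even $a$ with $0<a<r-1$ and $\binom{r-1}a$ even, and put $y_n=[Y(a,0;r-a,0)]$.

(d) Let $n=2r+2$, where $r+2$ is a power of $2$. Then $r$ is even, and we put $y_n=[Y(0,0;r,2)]$.

These cases cover all $n\ge 2$ with $n\ne2^i-1$, and in each of them $r=r_n$. By (3.3) we have $s_n[y_n]=1$ in every case. So the $y_n$ are polynomial generators.

In cases (a), (b) and (c), Theorem 3.1 gives $\nu(y_n)\ge\lfloor n/2\rfloor$, which is the largest possible weight in dimension $n$. Hence $\nu(y_n)=r_n$ and $\operatorname{in}(y_n)=\langle y_n\rangle$. This polynomial contains $a_n$ and no variable of larger index. In cases (b) and (c) it contains only variables of even index.

In case (d), formula (3.5) gives $\nu(y_n)=r$ and
$$\operatorname{in}(y_n)=[z^{2r}]B^2A^{r+1}.$$
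This polynomial contains the monomial $a_{r+1}^2$, and $r+1$ is the largest odd index in it. The numbers $r+1=2^i-1$ are exactly the odd indices omitted in case (a).

Take finitely many of the polynomials $\operatorname{in}(y_n)$. List first those of types (b) and (c), in increasing dimension. Then list the others by their largest odd index. Each polynomial in the list involves a variable which occurs in none of its predecessors. Hence they are algebraically independent. $\square$

**Theorem 3.4.** *For $x\in\mathfrak N_n$ and $r\ge0$ the following conditions are equivalent.*

(i) *The class $x$ contains a manifold with an almost free action of $T^r$.*

(ii) *The number $s_\lambda[x]$ vanishes for every partition $\lambda$ with more than $n-2r$ odd parts.*

(iii) *The class $x$ is a sum of monomials $y_{n_1}\cdots y_{n_k}$ with $r_{n_1}+\dots+r_{n_k}\ge r$.*

(iv) *The class $x$ contains a manifold $M_r(N)$.*

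*Proof.* Theorem 3.1 shows that (i) implies (ii).

Assume (ii), and write $x\neq0$ as a sum of distinct monomials in the $y_n$. Let $\mu$ be the least value of $r_{n_1}+\dots+r_{n_k}$ among them. By (2.2), the part of $\langle x\rangle$ of weight $\mu$ is a nonzero polynomial expression in the $\operatorname{in}(y_n)$. It does not vanish, by Proposition 3.3. Hence $\mu=\nu(x)\ge r$, which is (iii).

Condition (iii) implies (iv) by (2.3), and (iv) clearly implies (i). $\square$

**Corollary 3.5.** *A closed $n$-manifold with an almost free action of $T^r$ bounds if $n<2r$. In dimension $n=2r$, the classes of such manifolds form a vector space of the same dimension as $\mathfrak N_r$. Moreover, $\mathcal A_1=\mathcal A_2$.*

*Proof.* The first statement follows from (ii). For $n=2r$, condition (iii) allows exactly the monomials in the generators $y_{2d}$ with $d\ne2^i-1$, and these correspond to a basis of $\mathfrak N_r$. The last statement holds because no $r_n$ equals $1$. $\square$

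Since $\mathfrak N_r\ne0$ for $r\neq1,3$, the first bound is sharp for all other $r$.

**Remark 3.6.** By (3.4) we have $\langle y_4\rangle=a_4+a_2^2$ and $\langle y_8\rangle=a_8+a_2^4$. Thus $x=y_8+y_4^2$ satisfies $\langle x\rangle=a_8+a_4^2$. A Stiefel–Whitney number divisible by $w_i$ is a sum of numbers $s_\lambda$ with at least $i$ parts. So all numbers of $x$ divisible by one of $w_3,\dots,w_8$ vanish, as they would for a manifold with six independent vector fields. Nevertheless $x$ lies in $\mathcal A_4$ and not in $\mathcal A_5$.

## 4. Application to aspherical manifolds

We now combine the flat bundles of Section 3 with Proposition 2.4.

**Theorem 4.1.** *Let $n\ge r\ge1$. A class $x\in\mathfrak N_n$ contains a closed connected aspherical manifold with an effective action of $T^r$ if and only if it satisfies (1.3).*

*Proof.* An effective torus action on a closed connected aspherical manifold is almost free [8]. So the condition is necessary by Theorem 3.1.

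Conversely, suppose that $x$ satisfies (1.3). If $x=0$, take $T^n$. Otherwise $x=[M_r(N)]$ by Theorem 3.4. Then $n\ge4$ and $n\ge2r$, so $\dim N\ge2$.

Split $N$ into the preimages of the components of $N/E$. Suppose that one such piece $N_0$ has no free orbit. Then a nontrivial element of $E$ fixes an open set, hence a component, and hence all of $N_0$, since $E$ is abelian. After a change of basis of $E$ we get
$$M_r(N_0)\cong S^1\times M_{r-1}(N_0),$$
which bounds. We discard all such pieces. We join the remaining ones by equivariant connected sums along free orbits. This changes $N$ by an equivariant cobordism and so preserves $x$. Now $N/E$ is connected and $N$ has a free orbit.

Apply Proposition 2.4 with $G=E$. The induced map $M_r(N')\to M_r(N)$ has odd degree and pulls back the stable tangent bundle. Hence the two manifolds have the same Stiefel–Whitney numbers.

The manifold $M_r(N')$ is connected because $N'/E$ is connected. It is aspherical because it is covered by $T\times N'$. The action of $T$ on it is effective because $N'$ has a free orbit. $\square$

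**Corollary 4.2.** *Let $n\geq2$. A class $x\in\mathfrak N_n$ contains a closed connected aspherical manifold whose fundamental group has nontrivial centre if and only if its Euler characteristic is even. In this case the centre can be chosen to contain $\mathbb Z^2$.*

*Proof.* Necessity is Gottlieb's theorem [11]. If the Euler characteristic is even, then $x\in\mathcal A_1=\mathcal A_2$, and Theorem 4.1 applies with $r=2$. The image of $\pi_1(T^2)$ under an orbit map is a central subgroup $\mathbb Z^2$ [8]. $\square$

For oriented manifolds we need a companion of Theorem 3.4 in rank one. It is in the spirit of [7] and may be known, so we include a proof only for completeness.

We use the following results of Wall [20]. Let $\mathfrak W\subset\mathfrak N_*$ be the subring of classes of manifolds whose class $w_1$ is induced by a map to the circle. Passing to a regular fibre defines a derivation $\partial$ of $\mathfrak W$. The torsion of $\Omega_*^{SO}$ maps isomorphically onto $\partial\mathfrak W$. The ring $\mathfrak W$ is polynomial on the classes $[\mathbb CP^{2^j}]$, $j\ge1$, and on classes $Q_k$ and $\partial Q_k$ of dimensions $2k$ and $2k-1$, where $k$ is not a power of $2$.

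Since $\partial$ is a derivation, any class in $\mathfrak W$ of dimension $2k$ with $s_{2k}\neq0$ can serve as $Q_k$.

**Lemma 4.3.** *Every torsion class in $\Omega_*^{SO}$ contains the mapping torus of an orientation preserving involution.*

*Proof.* We first choose the $Q_k$ so that two conditions hold. The class $Q_k$ is represented by the mapping torus of an orientation reversing involution of an oriented manifold $P_k$. The manifold $P_k$ is itself the mapping torus of an orientation preserving involution.

For $k=3$, Wall's generator has these properties, with $P_3$ the mapping torus of complex conjugation on $\mathbb CP^2$.

For $k\ge5$, choose $c\le(k-1)/2$ with $\binom{k-1}c$ even. Put $q=2k-6-2c$, which is even and nonnegative, and take $Y(0,2c;3,q)=M_3(N)$. By (3.3) its number $s_{2k}$ is nonzero, and by (3.6) we have $w_1=x_1+x_2+x_3$. So $N$ is orientable, and $E$ acts on its orientation by a nontrivial character. Choose a basis of $E$ whose last two elements span the kernel of this character. Then $M_3(N)=M_1(M_2(N))$, and $P_k=M_2(N)$ is as required.

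The ring $\mathfrak W$ is spanned by products $Q_{k_1}\cdots Q_{k_s}[R]$ with $R$ oriented. If $s=0$, the derivation $\partial$ gives zero. If $s=1$, it gives $[P_{k_1}\times R]$.

If $s\ge2$, the product is represented by $M_s(P_{k_1}\times\dots\times P_{k_s}\times R)$. Its image under $\partial$ is represented by the flat bundle over $T^{s-1}$ associated with the orientation preserving subgroup of $E$. By (2.3), this too is the mapping torus of an orientation preserving involution.

Such mapping tori have fixed point free circle actions. Their Pontryagin numbers therefore vanish [3], and they represent torsion classes. Since the torsion injects into $\mathfrak N_*$, the lemma follows. $\square$

**Theorem 4.4.** *Let $n\ge1$. A class in $\Omega_n^{SO}$ contains a closed connected aspherical manifold with an effective circle action if and only if it has finite order.*

*Proof.* Such an action has no fixed points [8]. Hence the Pontryagin numbers vanish [3], and the class has finite order.

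Conversely, the zero class contains $T^n$. By Lemma 4.3, a nonzero torsion class contains $M_1(N)$, where the involution preserves an orientation of $N$. Repeat the proof of Theorem 4.1 with oriented connected sums. By Proposition 2.4(iii), the involution on $N'$ preserves an orientation.

Thus $M_1(N')$ is an oriented connected aspherical manifold with an effective circle action. It represents a torsion class and has the same Stiefel–Whitney numbers as $M_1(N)$. By [20], the two manifolds are oriented cobordant. $\square$

In particular, every nonzero torsion class in $\Omega_*^{SO}$ gives an example of the kind constructed in [6].

## References

1. A. Björner, *The homology and shellability of matroids and geometric lattices*, in: Matroid Applications, Cambridge Univ. Press, 1992, 226–283.
2. J. M. Boardman, *On manifolds with involution*, Bull. Amer. Math. Soc. 73 (1967), 136–138.
3. R. Bott, *Vector fields and characteristic numbers*, Michigan Math. J. 14 (1967), 231–244.
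4. R. L. W. Brown, *Cobordism and bundles over spheres*, Michigan Math. J. 16 (1969), 315–320.
5. G. Brumfiel and I. Madsen, *Evaluation of the transfer and the universal surgery classes*, Invent. Math. 32 (1976), 133–169.
6. M. Bustamante, *Aspherical manifolds with nonvanishing tautological classes*, arXiv:2609.06345 (2026).
7. P. E. Conner and E. E. Floyd, *Fibring within a cobordism class*, Michigan Math. J. 12 (1965), 33–47.
8. P. E. Conner and F. Raymond, *Actions of compact Lie groups on aspherical manifolds*, in: Topology of Manifolds, Markham, 1970, 227–264.
9. M. W. Davis and T. Januszkiewicz, *Hyperbolization of polyhedra*, J. Differential Geom. 34 (1991), 347–388.
10. F. T. Farrell, *The signature and arithmetic genus of certain aspherical manifolds*, Proc. Amer. Math. Soc. 57 (1976), 165–168.
11. D. H. Gottlieb, *A certain subgroup of the fundamental group*, Amer. J. Math. 87 (1965), 840–856.
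12. S. Illman, *Smooth equivariant triangulations of $G$-manifolds for $G$ a finite group*, Math. Ann. 233 (1978), 199–220.
13. S. Illman, *The equivariant triangulation theorem for actions of compact Lie groups*, Math. Ann. 262 (1983), 487–501.
14. J. W. Milnor and J. D. Stasheff, *Characteristic Classes*, Princeton Univ. Press, 1974.
15. E. Michael, *Continuous selections II*, Ann. of Math. 64 (1956), 562–580.
16. G. Segal, *Equivariant K-theory*, Publ. Math. IHÉS 34 (1968), 129–151.
17. L. C. Siebenmann, *Deformation of homeomorphisms on stratified sets*, Comment. Math. Helv. 47 (1972), 123–163.
18. R. E. Stong, *On fibering of cobordism classes*, Trans. Amer. Math. Soc. 178 (1973), 431–447.
19. R. Thom, *Quelques propriétés globales des variétés différentiables*, Comment. Math. Helv. 28 (1954), 17–86.
20. C. T. C. Wall, *Determination of the cobordism ring*, Ann. of Math. 72 (1960), 292–311.
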